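\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\tf}{\textsc{f}}

\title[Smoothing for the Random Walk Pinning Model]{A short proof of the smoothing of the phase transition for the Random Walk Pinning Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the continuous time \textsl{Random Walk Pinning Model}, a random walk on $\Z^d$ earns a reward $\gb$ per unit of time spent with a second, frozen, walk of jump rate $\rho$. Berger and Lacoin proved that for $d\ge3$ and $\rho>0$ the quenched free energy is at most an explicit constant times $(\gb-\gb_c)_+^2$. We give a short, self-contained proof of their theorem, with a constant three times smaller. It has two parts: (1) wherever the free energy vanishes, the moment of order $1/(2d)$ of the partition function is at most one; (2) this bound at $\gb_c$ implies the theorem by two applications of Jensen's inequality.
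\end{abstract}

\maketitle

\section{Model and results}

\subsection{The random walk pinning model}

Fix $d\ge3$ and a symmetric irreducible probability $J$ on $\Z^d$ with $\sigma^2:=\sum_x|x|^2J(x)<\infty$. A \textsl{walk of rate $r$} starts from $0$ and makes independent steps of law $J$ at the times of a Poisson process of intensity $r$. Let $X$ and $Y$ be independent walks of rates $1$ and $\rho>0$, with laws $\bbP^X$ and $\bbP^{Y,\rho}$, and put $p_t(x):=\bbP^X(X_t=x)$. For $\gb\ge0$, the pinned partition function in the environment $Y$ is
\begin{equation}
 Z^Y_{t,\gb}:=\bbE^X\left[e^{\gb L_t(X,Y)}\ind_{\{X_t=Y_t\}}\right],
 \qquad L_t(X,Y):=\int_0^t\ind_{\{X_s=Y_s\}}\dd s .
\end{equation}
We write $Z^Y_{[a,b],\gb}$ for the partition function of length $b-a$ in the environment $(Y_{a+s}-Y_a)_{s\ge0}$. Its law depends only on $b-a$, and non-overlapping intervals give independent variables. The Markov property of $X$ and the bounds $0\le L_t\le t$ yield
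\begin{align}
 Z^Y_{[a,c],\gb}&\ge Z^Y_{[a,b],\gb}\,Z^Y_{[b,c],\gb}\qquad (a\le b\le c),\label{super}\\
 p_t(Y_t)&\le Z^Y_{t,\gb}\le e^{\gb t}.\label{trivial}
\end{align}

The \textsl{quenched free energy} is
\begin{equation}\label{sup}
 \tf(\gb,\rho):=\lim_{t\to\infty}\frac1t\bbE^{Y,\rho}\left[\log Z^Y_{t,\gb}\right]
 =\sup_{t>0}\frac1t\bbE^{Y,\rho}\left[\log Z^Y_{t,\gb}\right].
\end{equation}
The expectations are locally bounded in $t>0$ by \eqref{trivial} and Lemma~\ref{gauss} below, and superadditive by \eqref{super}, so \eqref{sup} is Fekete's lemma. It is known that $\tf$ is also the almost sure limit of $t^{-1}\log Z^Y_{t,\gb}$ (see \cite[Thm.~1.1]{BS10} and \cite[Section~1.1]{BL11}), but our argument uses only \eqref{sup}. As a function of $\gb$, the free energy is non-negative, non-decreasing and $1$-Lipschitz. Hence there is a critical point $\gb_c(\rho)$ such that
\[
 \tf(\gb,\rho)=0\quad\Longleftrightarrow\quad\gb\le\gb_c(\rho).
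\]
This range of $\gb$ is the \textsl{delocalized} phase.

\subsection{The annealed model}

Let $G:=\int_0^\infty p_t(0)\dd t$, which is finite by transience. The difference $X-Y$ is a walk of rate $1+\rho$. Expanding the exponential, we get, with $s_0=0$,
\[
 \bbE^{Y,\rho}\left[Z^Y_{t,\gb}\right]
 \le\sum_{k\ge0}\gb^k\!\!\int\limits_{0<s_1<\dots<s_k}\prod_{i=1}^kp_{(1+\rho)(s_i-s_{i-1})}(0)\dd s_i
 =\sum_{k\ge0}\Big(\frac{\gb G}{1+\rho}\Big)^k .
\]
If this series converges, then $\tf(\gb,\rho)=0$. This is the usual annealed bound \cite{BS10}:
\begin{equation}\label{ann}
 \gb_c(\rho)\ge\frac{1+\rho}{G}.
\end{equation}

\subsection{Disorder relevance}

The annealed model has critical point $(1+\rho)/G$. Its free energy vanishes there with exponent $2$ if $d=3$, and with exponent $1$ if $d\ge4$, up to a logarithm when $d=4$ \cite{BL11}. One asks whether these features survive quenching. The critical point does not: Birkner and Sun \cite{BS10,BS11} showed that \eqref{ann} is strict, see also \cite{BT} for discrete time. The recent articles \cite{BL25a,BL25b} estimate the shift and treat stable walks.

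For $d\ge4$ the exponent changes too, because disorder smooths the transition. Results of this type were proved by Aizenman and Wehr \cite{AW} for spin systems, and by Giacomin and Toninelli \cite{GT} for renewal pinning. The proof in \cite{GT}, sharpened and generalized by Caravenna and den Hollander \cite{CdH}, follows the \textsl{rare stretch strategy} of \cite{BG,Mon}. Berger and Lacoin \cite{BL11} adapted that strategy to the present model.

\subsection{Smoothing of the phase transition}

The following is the smoothing theorem of \cite{BL11}, where it appears with $3d$ in place of $d$. (That paper also contains an independent low temperature expansion, which we do not discuss.)

\begin{theorem}\label{smooth}
Let $d\ge3$ and $\rho>0$. Then, for every $\gb\ge0$,
\begin{equation}
 \tf(\gb,\rho)\le\frac{dG^2}{\rho}\big(\gb-\gb_c(\rho)\big)_+^2 .
\end{equation}
\end{theorem}

We derive it from a description of the delocalized phase. By \eqref{sup}, delocalization means that the geometric mean of $Z^Y_{t,\gb}$ never exceeds one. This condition improves by itself to a moment of fixed positive order.

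\begin{proposition}\label{moment}
Let $\gamma:=1/(2d)$ and $\gb\ge0$. Then $\tf(\gb,\rho)=0$ if and only if
\begin{equation}\label{eq:moment}
 \bbE^{Y,\rho}\left[(Z^Y_{t,\gb})^\gamma\right]\le1\qquad\text{for all }t>0 .
\end{equation}
\end{proposition}

The rare stretch proofs call a block of environment good if it realizes, up to $\varepsilon$, the free energy of a different disorder law. They bound the probability of this event from below, and then steer the polymer to good blocks. In \cite{GT,CdH} the polymer visits a sequence of them. In \cite{BL11} the system size is tuned to that probability, and the expectation is decomposed according to the first good block, whose position is correlated with the cost of reaching it.

None of these steps appears below. Proposition~\ref{moment} involves a single disorder law, and it comes from one pathwise inequality that holds for all blocks at once. The change of law then takes one line, at fixed $t$ and with no error term. We also dispense with the results of Birkner and Sun quoted in the proof in \cite{BL11}: the self-averaging of the free energy, the asymptotics of $\bbE^{Y,\rho}[\log p_t(Y_t)]$, and the monotonicity of $\gb_c(\rho)/(1+\rho)$. No ergodic theorem or local limit theorem is needed.

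\begin{rem}[Borrowed ideas]\rm
The theorem holds for the same reason as in \cite{GT,BL11}: a distant block can be reached at polynomial cost. From \cite{BL11} we take the first inequality in \eqref{path}, and the idea of trading an increase of $\gb$ for an increase of $\rho$. The splitting of the walk in \eqref{split} is the argument behind the monotonicity result \cite[Thm.~1.3]{BS11}, which Birkner and Sun credit to their referee. Relative entropy measures the cost of a change of law in \cite{GT,CdH}, as it does in \eqref{jensen2}.

Fractional moment bounds are a standard way to \emph{prove} delocalization \cite{Ton,DGLT,BS10}. We need the opposite implication, at the critical point itself, and we have not found it in the literature. A related statement is Mourrat's almost sure bound on the renewal pinning partition function in the interior of the delocalized phase \cite{Mou}.
\end{rem}

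The rest of the note is arranged as follows:
\begin{itemize}
\item Section~\ref{sec:smooth} deduces Theorem~\ref{smooth} from Proposition~\ref{moment},
\item Section~\ref{sec:moment} proves Proposition~\ref{moment},
\item the Appendix proves the one estimate on $p_t$ that we use.
\end{itemize}

\section{Proof of Theorem \ref{smooth}}\label{sec:smooth}

We may assume $\gb>\gb_c:=\gb_c(\rho)$. Set $\gl:=\gb/\gb_c>1$ and $\rho':=\gl\rho+\gl-1$. By \eqref{ann},
\begin{equation}\label{rhoprime}
 0<\rho'-\rho=\frac{1+\rho}{\gb_c}(\gb-\gb_c)\le G(\gb-\gb_c).
\end{equation}

Speed up time by the factor $\gl$. This turns $\gb_c$ into $\gb$, and $Y$ into the walk $\widetilde Y_s:=Y_{\gl s}$ of rate $\gl\rho$. It turns $X$ into a walk of rate $\gl$, which has the law of $X-U$ for an independent walk $U$ of rate $\gl-1$. The weight depends only on the difference of the two walks, so
\begin{equation}\label{split}
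 Z^Y_{\gl t,\gb_c}=\bbE^U\big[Z^{\widetilde Y+U}_{t,\gb}\big].
\end{equation}
The walk $\widetilde Y+U$ has rate $\rho'$. Jensen's inequality for $z\mapsto z^\gamma$ and Proposition~\ref{moment} give
\begin{equation}\label{jensen1}
 \bbE^{Y,\rho'}\left[(Z^Y_{t,\gb})^\gamma\right]\le\bbE^{Y,\rho}\left[(Z^Y_{\gl t,\gb_c})^\gamma\right]\le1 .
\end{equation}

On $[0,t]$, the density of $\bbP^{Y,\rho'}$ with respect to $\bbP^{Y,\rho}$ is $D_t=e^{-(\rho'-\rho)t}(\rho'/\rho)^{\kappa_t}$, where $\kappa_t$ counts the steps of $Y$. By \eqref{jensen1} and Jensen's inequality for the logarithm,
\begin{equation}\label{jensen2}
 0\ge\log\bbE^{Y,\rho}\left[(Z^Y_{t,\gb})^\gamma D_t\right]
 \ge\gamma\,\bbE^{Y,\rho}\left[\log Z^Y_{t,\gb}\right]-t\Big(\rho'-\rho-\rho\log\frac{\rho'}{\rho}\Big).
\end{equation}
Since $x-\log(1+x)\le x^2/2$ for $x\ge0$, the last bracket is at most $(\rho'-\rho)^2/(2\rho)$. Divide by $\gamma t$ and use \eqref{sup} and \eqref{rhoprime}:
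\[
 \tf(\gb,\rho)\le\frac{d(\rho'-\rho)^2}{\rho}\le\frac{dG^2}{\rho}(\gb-\gb_c)^2 .
\]
\qed

\section{Proof of Proposition \ref{moment}}\label{sec:moment}

We use a Gaussian lower bound of standard form. The Appendix gives a direct proof.

\begin{lemma}\label{gauss}
There are constants $c,C>0$, depending only on $J$, such that
\begin{equation}
 p_t(x)\ge c\,(1+t)^{-d/2}e^{-C|x|^2/t}\qquad\text{for all }t>0,\ x\in\Z^d .
\end{equation}
\end{lemma}

In this section $\gb$ and $\rho$ are fixed, and we write $\bbP$, $\bbE$, $Z_t$ and $Z_{[a,b]}$. If \eqref{eq:moment} holds, then $\tf(\gb,\rho)=0$ by Jensen's inequality. Conversely, assume $\tf(\gb,\rho)=0$, so that $\bbE[\log Z_s]\le0$ for all $s>0$ by \eqref{sup}.

Take $t\ge1$ and an integer $n\ge1$. Put $T:=nt$ and
\[
 M:=\max\big\{Z_{[a,b]}:\ a\le b\text{ in }\{T,T+t,\dots,2T\}\big\},\qquad R:=\sup_{s\le3T}|Y_s| .
\]
The choice $a=b$ shows that $M\ge1$. For every pair $a,b$ in the maximum, both $a$ and $3T-b$ lie in $[T,2T]$. Thus \eqref{super}, \eqref{trivial} and Lemma~\ref{gauss} give
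\begin{equation}\label{path}
 Z_{3T}\ge p_a(Y_a)\,Z_{[a,b]}\,p_{3T-b}(Y_{3T}-Y_b)\ge c^2(3T)^{-d}e^{-5CR^2/T}\,Z_{[a,b]} .
\end{equation}
Maximize over $a,b$, then take logarithms and expectations. We have $\bbE[\log Z_{3T}]\le0$, and $\bbE[R^2]\le12\rho\sigma^2T$ by Doob's inequality. Therefore
\begin{equation}\label{max}
 \bbE[\log M]\le d\log(KT),
\end{equation}
where $K\ge2$ depends only on $J$ and $\rho$.

By Markov's inequality for $\log M\ge0$, we have $M^\gamma\le KT$ with probability at least $1/2$. But $M$ dominates $n$ independent copies of $Z_t$, so
\[
 \tfrac12\le\bbP\left(Z_t^\gamma\le Knt\right)^n\le\exp\big(-n\,\bbP\left(Z_t^\gamma>Knt\right)\big).
\]
Hence $\bbP(Z_t^\gamma>Knt)\le1/n$ for every $n\ge1$. By \eqref{trivial}, this probability is zero when $n>e^{\gb t}$. Summing over $n$,
\begin{equation}\label{poly}
 \bbE\left[Z_t^\gamma\right]\le Kt\sum_{n\ge0}\bbP\left(Z_t^\gamma>Knt\right)\le Kt\,(2+\gb t)\qquad(t\ge1).
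\end{equation}
Finally, for any $t>0$, \eqref{super} and independence give $\bbE[Z_t^\gamma]^k\le\bbE[Z_{kt}^\gamma]$. The right-hand side is $O(k^2)$ as $k\to\infty$ by \eqref{poly}, which forces $\bbE[Z_t^\gamma]\le1$.
\qed

\appendix

\section{The walk without interaction}

\begin{proof}[Proof of Lemma \ref{gauss}]
By symmetry and the Cauchy--Schwarz inequality,
\begin{equation}\label{diag}
 p_t(x)=\sum_yp_{t/2}(y)\,p_{t/2}(x-y)\le\sum_yp_{t/2}(y)^2=p_t(0).
\end{equation}
By Chebyshev's inequality, $p_t$ gives mass at least $1/2$ to the ball $\{|x|^2\le2\sigma^2t\}$. So $p_t(0)\ge c(1+t)^{-d/2}$.

To go from $0$ to $x$, we add steps to a loop. By irreducibility, each of the $2d$ unit vectors is a sum of elements of the support of $J$. Let $V$ be the finite set of elements used. Then $x=\sum_{v\in V}n_vv$ with integers $0\le n_v\le C_1|x|$, where $C_1$ depends only on $J$.

Let $N_v$ be the number of steps of $X$ equal to $v$ up to time $t$. These are independent Poisson variables with means $m_v:=tJ(v)$. For $v\in V$ and integers $k,n\ge0$, the inequality $1/y\ge e^{1-y}$ gives
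\[
 \frac{\bbP^X(N_v=k+n)}{\bbP^X(N_v=k)}=\prod_{j=1}^n\frac{m_v}{k+j}\ge\exp\Big(-\frac{n(k+n-m_v)}{m_v}\Big).
\]
Adding $n_v$ to $N_v$ for each $v\in V$ maps the step counts with $X_t=0$ injectively to step counts with $X_t=x$. Therefore
\[
 \frac{p_t(x)}{p_t(0)}\ge\bbE^X\Big[\exp\Big(-\sum_{v\in V}\frac{n_v(N_v+n_v-m_v)}{m_v}\Big)\,\Big|\,X_t=0\Big].
\]
The identity $k\,\bbP^X(N_v=k)=m_v\bbP^X(N_v=k-1)$ and \eqref{diag} show that
\[
 \bbE^X[N_v\,|\,X_t=0]=m_v\,\frac{p_t(-v)}{p_t(0)}\le m_v .
\]
By Jensen's inequality, $p_t(x)/p_t(0)\ge\exp(-\sum_{v\in V}n_v^2/m_v)\ge e^{-C|x|^2/t}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} M. Aizenman and J. Wehr, \emph{Rounding effects of quenched randomness on first-order phase transitions}, Comm. Math. Phys. \textbf{130} (1990), 489--528.

\bibitem{BL11} Q. Berger and H. Lacoin, \emph{The effect of disorder on the free-energy for the Random Walk Pinning Model: smoothing of the phase transition and low temperature asymptotics}, J. Stat. Phys. \textbf{142} (2011), 322--341; arXiv:1007.5162.

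\bibitem{BL25a} Q. Berger and H. Lacoin, \emph{The Random Walk Pinning Model I: Lower bounds on the free energy and disorder irrelevance}, arXiv:2509.08789.

\bibitem{BL25b} Q. Berger and H. Lacoin, \emph{The Random Walk Pinning Model II: Upper bounds on the free energy and disorder relevance}, arXiv:2509.08769.

\bibitem{BT} Q. Berger and F.L. Toninelli, \emph{On the critical point of the Random Walk Pinning Model in dimension $d=3$}, Electron. J. Probab. \textbf{15} (2010), 654--683.

\bibitem{BS10} M. Birkner and R. Sun, \emph{Annealed vs quenched critical points for a random walk pinning model}, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{46} (2010), 414--441.

\bibitem{BS11} M. Birkner and R. Sun, \emph{Disorder relevance for the random walk pinning model in dimension 3}, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{47} (2011), 259--293.

\bibitem{BG} T. Bodineau and G. Giacomin, \emph{On the localization transition of random copolymers near selective interfaces}, J. Stat. Phys. \textbf{117} (2004), 801--818.

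\bibitem{CdH} F. Caravenna and F. den Hollander, \emph{A general smoothing inequality for disordered polymers}, Electron. Commun. Probab. \textbf{18} (2013); arXiv:1306.3449.

\bibitem{DGLT} B. Derrida, G. Giacomin, H. Lacoin and F.L. Toninelli, \emph{Fractional moment bounds and disorder relevance for pinning models}, Comm. Math. Phys. \textbf{287} (2009), 867--887.

\bibitem{GT} G. Giacomin and F.L. Toninelli, \emph{Smoothing effect of quenched disorder on polymer depinning transitions}, Comm. Math. Phys. \textbf{266} (2006), 1--16.

\bibitem{Mon} C. Monthus, \emph{On the localization of random heteropolymers at the interface between two selective solvents}, Eur. Phys. J. B \textbf{13} (2000), 111--130.

\bibitem{Mou} J.-C. Mourrat, \emph{On the delocalized phase of the random pinning model}, S\'eminaire de Probabilit\'es XLIV, Springer, 2012; arXiv:1010.4671.

\bibitem{Ton} F.L. Toninelli, \emph{Disordered pinning models and copolymers: beyond annealed bounds}, Ann. Appl. Probab. \textbf{18} (2008), 1569--1587.

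\end{thebibliography}

\end{document}
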